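# Model checking quantitative Strategy Logic with one equation per subformula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Kupferman, Markey, Maubert, Murano and Perelli showed that model checking the quantitative strategy logic SL[F] is (k+1)-EXPTIME-complete for formulas of nesting depth at most k. We give a simpler proof. We write the value of every subformula on the tree of histories and express the semantics by one equation per subformula. All arithmetic then sits in finite tables, which an alternating automaton can check with polynomially many states. No quantitative intermediate logic is needed, and no translation of LTL[F] or LTL into automata. We also give an explicit reduction for the lower bound, using a single agent.

## 1. The theorem

A *weighted concurrent game structure* has finite sets Ag, Act and V of agents, actions and states, an initial state, a transition function Δ: V × Act^Ag → V, and a weight ℓ(v)(p) ∈ [0,1] for each state v and atomic proposition p.

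Let F be a set of functions [0,1]^m → [0,1] of various arities. The state formulas φ and path formulas ψ of SL[F] are

$$\varphi ::= p \mid \langle\!\langle x\rangle\!\rangle\varphi \mid (a,x)\varphi \mid \mathsf A\psi \mid f(\varphi,\dots,\varphi),\qquad \psi ::= \varphi \mid \mathsf X\psi \mid \psi\,\mathsf U\,\psi \mid f(\psi,\dots,\psi).$$

A *strategy* is a map V⁺ → Act. Its values on words that are not histories of the game play no role. Given a partial assignment of strategies to variables and agents, state formulas have values at histories u, and path formulas have values at positions of plays:

- p has value ℓ(last u)(p), and f is applied to the values of its operands.
- ⟨⟨x⟩⟩φ is the supremum of φ over all strategies for x.
- (a,x)φ is the value of φ after agent a is given the strategy of x.
- Aψ is the infimum of ψ, at the last position of u, over the *outcomes* from u. These are the plays extending u in which, from u on, each agent that has a strategy follows it.
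- A state formula at position i is evaluated on the prefix ending at i.
- Xψ at position i is ψ at i+1.
- ψ₁Uψ₂ at position i is sup_{j≥i} min(ψ₁(i), …, ψ₁(j−1), ψ₂(j)).

An instance of *model checking* consists of a game, a predicate P ⊆ [0,1], and a state formula Φ in which every binding (a,x) lies under a quantifier ⟨⟨x⟩⟩. The question is whether the value of Φ at the initial state, under the empty assignment, lies in P. Let n be the size of the instance.

The *nesting depth* of Φ is the largest number of strategy quantifiers on a branch of its syntax tree. The *block depth* counts each maximal run ⟨⟨x₁⟩⟩…⟨⟨x_r⟩⟩, called a *block*, only once. So the block depth is at most the nesting depth.

**Theorem.** *Model checking SL[F] is decidable. Moreover:*

1. *For every k ≥ 0, it is in (k+1)-EXPTIME for formulas of block depth at most k.*
2. *For every k ≥ 1, if F contains ¬x = 1−x and x∨y = max(x,y), it is (k+1)-EXPTIME-hard. This holds already for one agent, Boolean weights, and formulas with k strategy quantifiers in total.*

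*Hence, for such k and F, the problem is (k+1)-EXPTIME-complete for nesting depth at most k.*

This is the main theorem of [1], with its implicit conventions spelled out. Hardness is meant for k ≥ 1, since the Boolean case with k = 0 is CTL* model checking, which is in PSPACE. The arithmetic must also be effective. We count evaluating a function of F, comparing two values, and testing membership in P as one step each. The algorithm uses only 2^poly(n) such operations, so any implementation that performs them within the stated time will do.

### Previous work

Boolean Strategy Logic has a decidable, nonelementary model-checking problem [5]; see [6] for refined bounds. Laroussinie and Markey determined the complexity of the quantifier hierarchies of QCTL and QCTL* [3]. Almagor, Boker and Kupferman introduced LTL[F] and translated it into word automata [2].

The only proof of the theorem that I know is that of [1]. I compare with its arXiv text, as I could not consult the full journal version. That proof translates SL[F] into a new quantitative logic, BQCTL*[F], and builds a tree automaton for each state subformula and each predicate on values. Propositional quantifiers are handled by families of nondeterministic and universal automata indexed by values. Path quantifiers need a second construction, which lifts the word automata of [2] to trees and plugs in the automata for state subformulas, following [7]. For hardness, [1] refers to an adaptation of a reduction in [4].

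### What is new

The contribution is the proof, which makes three simplifications.

- **One construction for both quantifiers.** A path quantifier becomes a quantifier over strategies. An ownership rule ensures that all path quantifiers together cost only one exponential, however deeply they are nested.
- **No automata for quantitative operators.** Each operator contributes one equation, and one short induction proves all the equations correct. This removes BQCTL*[F], the automata of [2], the induction over predicates, and the plugging construction.
- **Arithmetic needs no separate complexity analysis.** Any relation between the labels of a node and a child can be checked with logarithmically many states in the size of the alphabet.

We rely only on Boolean results that [1] also uses: three classical facts about tree automata, and the hardness theorem of [3].

Several ingredients are known ideas. The count of possible values and the local description of until come from [2], the latter extending [12]; both are proved below. Describing a maximum as "attained and not exceeded" is as in [1]. Naming subformulas by quantified labels, and the automata operations in Lemma 1, are standard for QCTL [3]. That strategy quantifiers can simulate path quantifiers is noted in [6].

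## 2. Constraints on labelled trees

Call the words of V⁺ *nodes*. The children of u are the words uv with v ∈ V. "Below u" always includes u.

Fix finitely many *tracks*, each with a finite range. A *labelling* gives each track y a value y(u) at each node u. The *letter* at u consists of last u and all these values. Let Σ be the set of letters. For a set W of tracks, a *W-variant* of a labelling is a labelling that agrees with it on all other tracks.

A map s: Σ → V selects a child of each node u, namely u·s(e), where e is the letter at u. We also write s(u) for this child.

*Constraints* are built as follows.

| Constraint | Holds at u when |
|---|---|
| a test T ⊆ Σ | the letter at u is in T |
| a step test (s,R), with R ⊆ Σ² | the pair of letters at u and s(u) is in R |
| ◇ₛT | T holds at one of u, s(u), s²(u), … |
| C ∧ C′, ¬C | as usual |
| □C | C holds at every node below u |
| ∃W C | C holds at u in some W-variant |

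The *length* of a constraint is its number of constructors; the sizes of the tables s, T and R are not counted. Its *rank* is the nesting depth of ∃. A constraint is *satisfiable at u* if it holds at u in some labelling. This depends only on last u, because constraints look only below u.

Put exp₀(x) = x and exp_{j+1}(x) = 2^{exp_j(x)}.

**Lemma 1.** *Fix k. Let C have rank at most k, and let the integer N bound its length, |V| and log₂|Σ|. Satisfiability of C at a node with a given last state is decidable in time exp_{k+1}(poly(N)).*

*Proof.* We use alternating parity automata on Σ-labelled trees with directions V. A transition is a positive Boolean combination of pairs (direction, state). An automaton with m states needs only O(m) priorities, and its transitions can be stored as truth tables of total size 2^poly(m+N). The classical facts are these.

- Dualising an automaton complements its language and adds no states [8].
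- An equivalent nondeterministic parity automaton, with 2^poly(m) states and poly(m) priorities, can be built in time 2^poly(m+N). This is the simulation theorem [9]; see [11] for determinisation with parity conditions.
- Emptiness of a nondeterministic parity automaton of size t with h priorities is decidable in time t^O(h) [10]. Hence emptiness of an alternating automaton is decidable in time 2^poly(m+N).

By induction on C, we build an automaton that accepts the subtree at u exactly when C holds at u.

A test needs one state. So does ◇ₛT: a state of rejecting priority follows s, and stops successfully when it sees T.

For a step test, encode letters by N bits. For each bit position and bit value, use a state that checks that bit of the current letter. On reading e, the initial state chooses e′ with (e,e′) ∈ R, and sends to the child in direction s(e) the N states that check the bits of e′. This takes 2N+1 states, **whatever R is**.

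For ¬, dualise. For ∧, add an initial state that takes both initial transitions. For □C, add an initial state of accepting priority that takes the initial transition of C and also sends itself to all children. For ∃W C, make the automaton for C nondeterministic and let it guess the W-components of each letter.

Let M_j bound the number of states at rank at most j. We can take M₀ = O(N²) and M_{j+1} = 2^poly(M_j+N), so M_k ≤ exp_k(poly(N)).

Finally, use |V|+1 more states to require that the V-component of each letter is the last state of its node, and test emptiness. The whole computation takes time 2^poly(M_k+N). ∎

## 3. The upper bound

Throughout, "subformula" means an occurrence in Φ. A *proper path formula* is a path formula that is not a state formula.

### 3.1 Evaluating every formula at nodes

Rename variables so that none is quantified twice. Consider a subformula Aψ. For each agent a, let s_a be the variable in the innermost binding of a above this subformula. If there is no such binding, let s_a be a fresh variable. Let Z be the set of these fresh variables. An assignment χ of strategies to all variables selects a child of every node:

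$$s(u)=u\cdot\Delta\big(\mathrm{last}\,u,\ (\chi(s_a)(u))_{a\in \mathrm{Ag}}\big).$$

Replace this A by inf_Z, and attach the subscript s to every X and U for which it is the nearest enclosing A. After doing this for every A, write each block as sup_Z, with Z its set of variables, and delete the bindings.

Subformulas keep their status as state or proper path formulas. We call the subformulas inf_Z β *path quantifiers*, the subformulas sup_Z β *blocks*, and both kinds *quantifiers*.

Every subformula θ now has a value [θ]_χ(u) at every node. Atoms and functions are evaluated as before. With u_j = s^j(u), put

$$[\mathsf X_s\alpha]_\chi(u)=[\alpha]_\chi(u_1),\qquad [\alpha\,\mathsf U_s\,\beta]_\chi(u)=\sup_{j\ge0}\min\big([\alpha]_\chi(u_0),\dots,[\alpha]_\chi(u_{j-1}),[\beta]_\chi(u_j)\big).$$

The value of a quantifier q = sup_Z β or q = inf_Z β is the supremum or infimum, respectively, of

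$$\mathrm{Val}_q(\chi,u)=\{[\beta]_{\chi'}(u) : \chi'\text{ agrees with }\chi\text{ outside }Z\}.$$

This rewriting preserves the value of Φ. Indeed, by induction, each state subformula keeps the value it had when every bound agent plays the χ-strategy of its innermost binding. Only the case Aψ needs an argument. As the strategies in Z vary, the paths u, s(u), s²(u), … run through exactly the outcomes from u, because actions at the distinct nodes of a path can be chosen independently. The maximal state subformulas of ψ contain no variable of Z, so their values do not vary. Along each path, the clauses for Xₛ, Uₛ and f are the original ones.

### 3.2 Finitely many values

Define finite sets D_θ as follows.

- D_p = {ℓ(v)(p) : v ∈ V}.
- If θ = f(θ₁,…,θ_m), then D_θ is the image under f of the product of the sets for θ₁,…,θ_m.
- If θ = α Uₛ β, then D_θ = D_α ∪ D_β.
- If θ is Xₛβ, sup_Z β or inf_Z β, then D_θ = D_β.

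A nonempty finite set contains its supremum and infimum. So, by induction, all values of θ lie in D_θ, and |D_θ| ≤ (|V|+1)^{|θ|}.

Take one track with range Act for each variable, and one track y_θ with range D_θ for each subformula θ. There are polynomially many tracks, so log₂|Σ| ≤ poly(n).

The variable tracks of a labelling form an assignment χ, and each s from §3.1 is given by a map Σ → V. We say that θ is *correct below u* if y_θ(w) = [θ]_χ(w) for all w below u.

### 3.3 The equations

We first specify which quantifier guesses each track, and which other values each equation takes as given.

**Owners.** A proper path formula is owned by the nearest path quantifier above it. A state formula is owned by the nearest block strictly above it, if there is one.

**Arguments.** The arguments of a formula with main operator f, X or U are its immediate subformulas. The arguments of a path quantifier are the maximal state subformulas of its body. Atoms and blocks have no arguments.

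For example, in ⟨⟨x⟩⟩(a,x) A(p U AXr), the block owns p, r and *both* path quantifiers. The outer path quantifier owns only the until, and its arguments are p and AXr.

For a quantifier q with variables Z and body β, let W_q consist of Z and the tracks y_θ of the formulas θ owned by q. Two facts follow directly from the definitions.

- **(O1)** The body β is owned by q or is an argument of q. The same holds for every argument of a formula owned by q.
- **(O2)** An argument of q is not owned by q and contains no variable of Z. So passing to a W_q-variant does not affect its correctness.

Define constraints E_θ and S_q by recursion on subformulas. Below, y′ denotes the value of track y at the child s(u), so an equation containing y′ is a step test.

$$S_q\ =\ \Box\bigwedge_{\theta\text{ owned by }q}E_\theta$$

| θ | E_θ |
|---|---|
| $p$ | $y_\theta=\ell(\mathrm{last})(p)$ |
| $f(\theta_1,\dots,\theta_m)$ | $y_\theta=f(y_{\theta_1},\dots,y_{\theta_m})$ |
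| $\mathsf X_s\alpha$ | $y_\theta=y'_\alpha$ |
| $\alpha\,\mathsf U_s\,\beta$ | $y_\theta=\max(y_\beta,\min(y_\alpha,y'_\theta))\ \wedge\ \Diamond_s(y_\theta=y_\beta)$ |
| $q=\sup_Z\beta$ | $\exists W_q(S_q\wedge y_\beta\ge y_q)\ \wedge\ \neg\exists W_q(S_q\wedge y_\beta>y_q)$ |
| $q=\inf_Z\beta$ | the same, with both inequalities reversed |

All the tables involved can be computed in 2^poly(n) steps.

**Lemma 2.** *Consider a labelling with assignment χ, a node u, and a subformula θ whose arguments are correct below u.*

*(a) □E_θ holds at u if and only if θ is correct below u.*

*(b) If θ is a quantifier q with body β, then Val_q(χ,u) is exactly the set of values of y_β(u) in the W_q-variants that satisfy S_q at u.*

*Proof.* We use induction on θ, for all labellings and nodes at once. For p, f and X, the equation is the definition of the value.

*Until.* Let θ = α Uₛ β, and fix w below u. Write α_j, β_j and t_j for the true values of α, β and θ at s^j(w), and y_j for the value of y_θ there. Put m_j = min(α₀,…,α_{j−1},β_j), so that t₀ = max_j m_j.

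The true values satisfy t_j = max(β_j, min(α_j,t_{j+1})). Also, t_j = β_j at any index j where β_j is largest, and such an index exists because D_β is finite. So correctness below u implies E_θ at w.

Conversely, assume □E_θ at u. Unrolling the recurrence j times gives

$$y_0=\max\big(m_0,\dots,m_{j-1},\ \min(\alpha_0,\dots,\alpha_{j-1},y_j)\big).$$

The recurrence also gives y_j ≥ β_j. Hence y₀ ≥ m_j for every j, and so y₀ ≥ t₀. By the ◇ₛ conjunct, y_j = β_j for some j. For that j we get y₀ = max(m₀,…,m_j) ≤ t₀.

*Quantifiers.* Let θ = q, and consider any W_q-variant. By (O2), the arguments of q are still correct below u. Apply (a) to the formulas owned by q in order of increasing size, with (O1) supplying its hypothesis at each step. This shows that S_q holds at u if and only if all formulas owned by q are correct below u. In that case β is correct too, by (O1).

So in each variant satisfying S_q at u, we have y_β(u) ∈ Val_q(χ,u). Conversely, every choice of strategies for Z extends to such a variant, by filling the owned tracks with the true values. This proves (b).

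Now apply (b) at each w below u. For a block, E_q at w says that some element of Val_q(χ,w) is at least y_q(w) and none is larger. This means that y_q(w) is the maximum of that set. For a path quantifier it says, in the same way, that y_q(w) is the minimum. This proves (a). ∎

### 3.4 The algorithm

Call a subformula *outer* if it has no owner, that is, if it is a state formula with no block strictly above it. The formula Φ is outer. Outer formulas have no free variables, and their arguments are outer.

Working bottom-up, we compute for each outer θ a function g_θ: V → D_θ such that [θ]_χ(u) = g_θ(last u) for all χ and u. This is immediate for atoms and functions.

Let q be an outer quantifier with body β. Since q has no free variables, Val_q(χ,u) does not depend on χ. For c ∈ D_β, consider the constraint

$$C_{q,c}\ =\ S_q\ \wedge\ (y_\beta=c)\ \wedge\ \Box\bigwedge_{\eta\text{ argument of }q}\big(y_\eta=g_\eta(\mathrm{last})\big).$$

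Its last conjunct says that the arguments of q are correct. So, by Lemma 2(b) and (O2), it is satisfiable at u exactly when c ∈ Val_q(χ,u). This set therefore depends only on last u, and Lemma 1 computes it. Its maximum, for a block, or minimum, for a path quantifier, is g_q(last u).

Finally, test whether g_Φ at the initial state belongs to P. This proves decidability.

For the running time, let Φ have block depth at most k. A path quantifier q owns no quantifier, so S_q has rank 0. A block q of block depth j owns no quantifiers other than path quantifiers and blocks of block depth less than j. By induction, S_q then has rank at most j.

Thus every C_{q,c} has rank at most k. Its length is O(2^k n), since each level of rank at most doubles the number of copies of an equation. For fixed k, we call Lemma 1 at most 2^poly(n) times, with N = poly(n). The total time is exp_{k+1}(poly(n)). This proves part 1 of the theorem. ∎

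**Remark.** The upper bound of [1] for BQCTL*[F] follows by the same proof. Treat a quantified proposition p as a variable with range {0,1}, and give each of its occurrences θ the equation y_θ = p. Runs of propositional quantifiers are the blocks. The operator E is a path quantifier, with sup in place of inf, over one fresh variable that chooses a successor at each node.

## 4. The lower bound

We reduce from the same problem as [1].

**Fact** (Laroussinie and Markey [3]; model checking EQ^kCTL* under the tree semantics). *For each k ≥ 1, the following problem is (k+1)-EXPTIME-hard. The input is a finite Kripke structure K, with a total transition relation and an initial state, and a formula ∃P₁∀P₂⋯Q_kP_k ξ. Here the quantifiers alternate, the P_i are disjoint sets of propositions, and ξ is a CTL\* state formula. Each quantifier ranges over the labellings, by its propositions, of the finite paths of K from the initial state. The question is whether the formula holds at the initial state.*

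Let S be the state set of K. Add a state *yes* and, for each quantified proposition p, a state t_p. Keep the edges of K and add the edges

$$v\to t_p\quad(v\in S),\qquad t_p\to t_p,\qquad t_p\to \mathit{yes},\qquad \mathit{yes}\to\mathit{yes}.$$

The game has these states, the initial state of K, and one agent a, whose actions are the states. Action w at state v leads to w if v → w is an edge. Otherwise it leads to a fixed default successor of v, which for t_p is t_p itself.

All weights are Boolean. Unquantified propositions keep their values on S and are false elsewhere. A fresh proposition *in* holds exactly on S. Fresh propositions t_p and *yes* hold exactly at the states with those names. On Boolean values, ¬ and ∨ define all the usual connectives. So we may use G, E = ¬A¬, and the universal strategy quantifier ¬⟨⟨x⟩⟩¬.

Write ξ with A as its only path quantifier. Obtain ξ′ by first replacing every subformula Aψ by A(G *in* → ψ), and then replacing every p ∈ P_i by

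$$\mathsf{E\,X}\big(t_p\wedge(a,x_i)\,\mathsf{A\,X}\,\mathit{yes}\big).\tag{1}$$

Let Φ be ξ′ preceded by k strategy quantifiers on x₁,…,x_k, with the same alternation as the given prefix. The construction takes polynomial time.

A strategy σ for x_i encodes a labelling by P_i: proposition p holds at the finite path u of K if and only if σ(u·t_p) = *yes*. The histories u·t_p are pairwise distinct, so every labelling is encoded by some strategy.

Outside the formulas (1), the agent is never bound. So (1) holds at u exactly when p holds at u in the encoded labelling. For the same reason, each guarded A ranges over exactly the continuations of u in K. By induction on ξ, the formula ξ′ holds under given strategies if and only if ξ holds under the labellings they encode.

Since the encoding is onto, quantifying over x_i is equivalent to quantifying over labellings by P_i. Thus Φ has value 1 if and only if K satisfies the given formula. Taking P = {1} proves part 2 of the theorem. ∎
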